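\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\pf}{{\rm PF}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\sep}{\preceq}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2\\ #3 & #4\end{pmatrix}}

\title{Interlacing preservers and products of nice matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a $2\times2$ polynomial matrix preserves interlacing if and only if
its determinant satisfies a sign condition and its trace satisfies a single
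interlacing relation. This gives a necessary and sufficient answer to a question
of Stahl. We then prove that every such matrix, whatever its degree, is a product
of the nice matrices of Liu and Wang up to a scalar factor, and we give an
algorithm for the decomposition. This solves a problem of Liu and Wang.
\end{abstract}

\section{Introduction}

A polynomial with nonnegative coefficients and only real zeros has log-concave,
and hence unimodal, coefficients. When a sequence of polynomials is defined
recursively, the usual way to locate its zeros is to carry an interlacing
relation through the recursion. Our subject is the class of recursions for which
this can always be done.

Let $\pf$ be the set of polynomials with nonnegative coefficients and only real
zeros, including $0$. Let $f,g\in\pf$ have zeros $r_1\ge r_2\ge\cdots$ and
$s_1\ge s_2\ge\cdots$ respectively. We write $g\sep f$ if
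$\deg f-\deg g\in\{0,1\}$ and
$$r_1\ge s_1\ge r_2\ge s_2\ge\cdots,$$
and also if $f$ or $g$ is identically zero. Put
$$\cp=\{(f,g): f,g\in\pf,\ g\sep f\}.$$
Throughout,
$$M=\mat{a(x)}{c(x)}{b(x)}{d(x)}$$
is a matrix of real polynomials. It is {\it singular} if $\det M\equiv0$, and it
is a {\it preserver} if $(f,g)M\in\cp$ for all $(f,g)\in\cp$. The rows of a
preserver lie in $\cp$, so its entries have nonnegative coefficients.

Stahl~\cite{Sta97} showed that the genus polynomials of a linear family of graphs
are generated by the powers of a polynomial matrix. He was thus led to the
following question, which we state for the class $\cp$. Arbitrary real zeros are
considered in Section~3.4.

\begin{question}[{\cite[Question 6.10]{Sta97}}]\label{q-stahl}
Which matrices $M$ are preservers?
\end{question}

Liu and Wang~\cite{LW07} found a sufficient condition. They call $M$ {\it nice}
if its entries have nonnegative coefficients, $\deg a,\deg d\le1$, $\deg b\le2$,
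$c$ is a positive constant, and $\det M(x)\ge0$ for $x\le0$. They proved that
nice matrices are preservers, and they treated two matrices of Stahl that are not
nice by writing them as products of nice ones. Their paper closes with the
following problem.

\begin{problem}[{\cite[Problem 3.13]{LW07}}]\label{p-nice}
Determine which polynomial matrices are products of finitely many nice matrices,
and give an algorithm that finds the factors.
\end{problem}

Matrices that preserve interlacing have since been studied by Fisk~\cite{Fis06},
by Br\"and\'en~\cite{Bra15} and, for a stronger notion, by Athanasiadis and
Wagner~\cite{AW24}. The result closest to Question~\ref{q-stahl} is
Br\"and\'en's characterization, recalled in Section~3.3, which asks for a
two-parameter family of interlacing relations. The result closest to
Problem~\ref{p-nice} is due to Leander~\cite{Lea16}, who found generators for the
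preservers with entries in $\{0,1,x\}$. We know of no earlier decomposition
theorem for preservers of arbitrary degree.

Our methods are borrowed from the theory of lossless networks and $J$-contractive
matrix functions. Passing to a scattering matrix and applying the maximum
principle is standard there. So is splitting off one elementary factor for each
zero of the determinant, which goes back to Darlington~\cite{Dar39} and
Potapov~\cite{Pot55}; see also~\cite{AD08}. Here the factors must in addition be
polynomial and nice, and this restriction produces a real obstruction. We use no
results from that theory, and give direct proofs.

In Section~2 we answer Question~\ref{q-stahl} (Theorem~\ref{criterion}) and
characterize the products of nice matrices up to a power of $x$
(Theorem~\ref{main}). In Section~3 we show how to decide which power of $x$ is
needed, and we give some applications.

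\section{Main results}

Call a real polynomial $h(s)$ {\it quasi-stable} if it is identically zero, or if
it has a positive leading coefficient and no zero with $\re s>0$. We use the
Hermite--Biehler theorem in the following form (see
\cite[Chapter XV]{Gan59}):
\begin{equation}\label{HB}
(f,g)\in\cp\quad\Longleftrightarrow\quad f(s^2)+sg(s^2)\text{ is quasi-stable}.
\end{equation}
We also use the following standard properties of a pair $(f,g)\in\cp$.
\begin{enumerate}
\item[(P1)] We have $(xg,f)\in\cp$. Cancelling a monic common factor of $f$ and
$g$ gives a pair in $\cp$.
\item[(P2)] If $fg\not\equiv0$, then the degrees of $f(s^2)$ and $sg(s^2)$ differ
by exactly one, and $f(0)\ne0$ implies $g(0)\ne0$.
\item[(P3)] We have $f'g-fg'\ge0$ on $\mathbb{R}$. If $f$ and $g$ are linearly
independent, then $f/g$ takes values in $\mathbb{R}\cup\{\infty\}$ only at real
points, and only with multiplicity one.
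\end{enumerate}

Associate with $M$ the matrix
$$\widehat M(s)=\mat{sa(s^2)}{s^2c(s^2)}{b(s^2)}{sd(s^2)},$$
so that $\widehat N\widehat M=s\,\widehat{NM}$. With $a,b,c,d$ evaluated at $s^2$,
put
\begin{align*}
E_M&=(1,1)\widehat M(1,1)^T=b+s^2c+s(a+d),\\
B_M&=(1,1)\widehat M(1,-1)^T=b-s^2c+s(a-d),\\
C_M&=(1,-1)\widehat M(1,1)^T=s^2c-b+s(a-d).
\end{align*}
Let $\|\widehat M\|^2$ be the sum of the squared moduli of the entries of
$\widehat M$. At $s=iy$ with $y$ real,
\begin{equation}\label{axis}
\begin{aligned}
|E_M|^2&=\|\widehat M\|^2+2y^2\det M(-y^2),\\
|B_M|^2=|C_M|^2&=\|\widehat M\|^2-2y^2\det M(-y^2).
\end{aligned}
\end{equation}

Our first theorem answers Question~\ref{q-stahl}.

\begin{theorem}\label{criterion}
The matrix $M$ is a preserver if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] $\det M(x)\ge0$ for $x\le0$.
\item[(b)] $(b+xc,\ a+d)\in\cp$.
\end{enumerate}
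\end{theorem}

\begin{proof}
By \eqref{HB}, condition (b) says that $E_M$ is quasi-stable. Let
$(F,G)=(f,g)M$, and put $h=f(s^2)+sg(s^2)$ and $H=F(s^2)+sG(s^2)$. Then
\begin{equation}\label{HE}
2sH(s)=h(s)E_M(s)+h(-s)C_M(s).
\end{equation}

Suppose that (a) and (b) hold and that $h$ is quasi-stable. We may assume that
$M\ne0$ and $h\not\equiv0$. Then $E_M\not\equiv0$ by \eqref{axis}. The rational
function
$$\varphi(s)=\frac{h(-s)C_M(s)}{h(s)E_M(s)}$$
has no pole with $\re s>0$. By \eqref{axis} its modulus is at most $1$ on the
imaginary axis, and hence at infinity. By the maximum principle, either
$\varphi\equiv-1$ or $\re(1+\varphi)>0$ for $\re s>0$. Since
$2sH=hE_M(1+\varphi)$, the polynomial $H$ is quasi-stable in both cases. Thus $M$
is a preserver.

Conversely, let $M$ be a preserver, and take $h=(1+s)^n$ in \eqref{HE}. As
$n\to\infty$, the functions $2sH/h$ converge to $E_M$ locally uniformly on
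$\re s>0$. Each of them is nonnegative for $s>0$, and is either identically zero
or free of zeros in this half-plane. So $E_M$ is quasi-stable by Hurwitz's
theorem, which proves (b). Next let $\zeta\le0$ and take
$(f,g)=(x-\zeta,x-\zeta+\varepsilon)$ with $\varepsilon>0$. By (P3),
$$0\le(F'G-FG')(\zeta)=\varepsilon\det M(\zeta)+\varepsilon^2(b'd-bd')(\zeta).$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives (a).
\end{proof}

Theorem~\ref{criterion} contains the result of Liu and Wang that a nice matrix is
a preserver. Indeed, if $a+d$ is constant, then (a) forces $\deg b\le1$.
Otherwise $a+d$ has a zero $\zeta\le0$, and $cb(\zeta)\le-a(\zeta)^2$ gives
$b(\zeta)+c\zeta\le0$. In both cases (b) follows.

Let $M^\flat$ be obtained from $M$ by interchanging $a$ and $d$. Then
$(NM)^\flat=M^\flat N^\flat$, and $M^\flat$ is nice whenever $M$ is. Conditions
(a) and (b) are the same for $M$ and $M^\flat$, so we have the following.

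\begin{corollary}\label{column}
Let $M$ be a preserver and $(f,g)\in\cp$. If $(p,q)^T=M(g,f)^T$, then
$(q,p)\in\cp$.
\end{corollary}

We now turn to Problem~\ref{p-nice}. For $M\ne0$, let $\deg\widehat M$ and
$\ord\widehat M$ be the largest and the smallest exponent of $s$ in $\widehat M$.
We call the corresponding coefficients the {\it top} and {\it bottom matrices} of
$M$, and we define the {\it width} of $M$ by
$$w(M)=\deg\widehat M-\ord\widehat M.$$
For nonsingular matrices we have $w(NM)\le w(N)+w(M)$. Equality holds if the top
and bottom matrices of $N$ are invertible. The next lemma shows that the property
of being a preserver passes from a product to its factors when widths add.

\begin{lemma}\label{division}
Let $M=NR$ be a nonsingular preserver with coprime entries, where $N$ and $R$ are
real polynomial matrices. Suppose that $\det N(x)\ge0$ for $x\le0$, that $E_N$
has a positive leading coefficient, and that $w(M)=w(N)+w(R)$. Then $N$ and $R$
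are preservers.
\end{lemma}

\begin{proof}
Let $X$ be any of $M,N,R$. Then $\det X\ge0$ for $x\le0$, and the entries of $X$
have no common zero. By \eqref{axis}, on the imaginary axis,
$$\|\widehat X\|^2\le|E_X|^2\le2\|\widehat X\|^2.$$
Hence $E_X$ has no zero on that axis except possibly $0$, and it has the same
degree and the same order at $0$ as $\widehat X$. The assumption on widths now
shows that
$$\psi=\frac{2sE_M}{E_NE_R}$$
is finite and nonzero on the whole imaginary axis, including $0$ and $\infty$.

From $s\widehat M=\widehat N\widehat R$ we get $2sE_M=E_NE_R+B_NC_R$. So
$|\psi-1|\le1$ on the axis by \eqref{axis}, and therefore $\re\psi>0$ there. By
the argument principle, $E_NE_R$ has as many zeros with $\re s>0$ as $E_M$ has,
that is, none. Also $\psi(\infty)>0$, so $E_R$ has a positive leading
coefficient. Thus $E_N$ and $E_R$ are quasi-stable, and
Theorem~\ref{criterion} applies.
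\end{proof}

We need the matrices
$$K=\mat{0}{1}{x}{0},\qquad L_\ell=\mat{1}{0}{\ell}{1},\qquad
S_{r,\beta}=\mat{x+r}{0}{\beta x}{x+r},$$
where $r,\beta>0$ and $\ell\in\pf$ has degree at most one. The matrix $K$ is
nice, and
\begin{equation}\label{KK}
K^2=xI,\qquad xS_{r,\beta}=K\mat{x+r}{\beta}{0}{x+r}K.
\end{equation}
A {\it quadratic section} is a nonscalar matrix
\begin{equation}\label{section}
N=\mat{x+\alpha}{\gamma}{\beta x}{x+\delta}
\end{equation}
with $\alpha,\beta,\gamma,\delta\ge0$ whose determinant either has nonreal zeros
or equals $(x+r)^2$ for some $r>0$. It is nice if $\gamma>0$, and it equals
$S_{r,\beta}$ if $\gamma=0$. The proof of the following proposition is our
decomposition algorithm.

\begin{proposition}\label{algorithm}
Every nonsingular preserver with coprime entries is a product of quadratic
sections, nice matrices whose determinants have no negative zero, matrices
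$L_\ell$, and a constant diagonal matrix with positive diagonal entries.
\end{proposition}

\begin{proof}
Let $M$ be such a preserver. In each of Steps 1--5 we write $M=NR$, where $N$
and $R$ satisfy the hypotheses of Lemma~\ref{division}, $N$ is one of the listed
factors, and $w(N)+\deg\det N>0$. Then $R$ is again a nonsingular preserver with
coprime entries, and we conclude by induction on $w(M)+\deg\det M$. We always use
the first step that applies.

For nonzero $\ell\in\pf$ of degree at most one, write
$$(p,q)^T=M(1,\ell)^T.$$
Neither $p$ nor $q$ is identically zero, since $M$ has nonnegative coefficients
and no zero row. By Corollary~\ref{column} and (P1), both $(q,p)$ and $(xp,q)$
lie in $\cp$.

\smallskip
{\it Step 1: $\det M$ has a nonreal or negative zero $\zeta$.}
Put $\pi=(x-\zeta)(x-\bar\zeta)$. Then $\pi$ divides $\det M$, because negative
zeros of $\det M$ have even multiplicity. Choose $\ell=\lambda x+\mu$ with
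$\lambda,\mu>0$ so that $(p(\zeta),q(\zeta))\ne(0,0)$ and neither $q/p$ nor
$q/(xp)$ is constant. This is possible, since each of these three requirements
fails only on a proper algebraic subset of the $(\lambda,\mu)$-plane. For the
first one, this is because $M(\zeta)\ne0$. For the other two, it is because
$\ell\mapsto q/p$ is injective, while a quadrant admits no continuous injection
into $\mathbb{R}$.

By (P3), no nontrivial real linear combination of $p$ and $q$ is divisible by
$\pi$, and the same is true of $xp$ and $q$. So each of these pairs is a basis of
$\mathbb{R}[x]/(\pi)$. Hence there are real $\alpha,\beta,\gamma,\delta$ with
$$(x+\delta)p\equiv\gamma q,\qquad(x+\alpha)q\equiv\beta xp\pmod\pi.$$
Define $N$ by \eqref{section}. These congruences say that
$(\adj N)(p,q)^T\equiv0$. Since $p$ or $q$ is invertible modulo $\pi$, it follows
that $\pi$ divides $\det N$, and so $\det N=\pi$. Moreover
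$aq-bp=\ell\det M$ and $cq-dp=-\det M$. Thus both columns of $M$ are multiples of
$(p,q)^T$ modulo $\pi$, and $R=(\adj N)M/\pi$ is a polynomial matrix.

The top matrix of $N$ is $I$. Its bottom matrix is $\operatorname{diag}(\alpha,\delta)$,
where $\alpha\delta=\pi(0)\ne0$. So widths add and Lemma~\ref{division} applies.
In particular $N$ is a preserver, whence $\alpha,\beta,\gamma,\delta\ge0$. As the
entries of $M$ are coprime, $N$ is not scalar. Thus $N$ is a quadratic section.

\smallskip
{\it Step 2: $\det M$ has a positive zero $\zeta$.}
Take $\ell=1$ and put $\gamma=p(\zeta)/q(\zeta)>0$. The matrix
$$N=\mat{1}{\gamma}{x/(\gamma\zeta)}{1}$$
is nice, has determinant $1-x/\zeta$, and has invertible top and bottom matrices.
The columns of $M(\zeta)$ are multiples of $(\gamma,1)^T$, which is annihilated
by $\adj N(\zeta)$. So $R=N^{-1}M$ is a polynomial matrix.

\smallskip
{\it Step 3: $b(0)=d(0)=0$.}
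Take $N=K$, whose top and bottom matrices are invertible, and
$R=\mat{b/x}{d/x}{a}{c}$.

\smallskip
{\it Step 4: the bottom matrix of $M$ is not invertible.}
Since Step 3 does not apply, either $b(0)\ne0$ or $a(0)=b(0)=0\ne d(0)$. In the
first case, (P2) with $\ell=x$ gives $a(0)\ne0$, and we put $\gamma=b(0)/a(0)$.
In the second case, (P2) with $\ell=1$ gives $c(0)\ne0$, and we put
$\gamma=d(0)/c(0)$. Let $N=L_\gamma$ and $R=N^{-1}M$. Then
$\ord\widehat R>\ord\widehat M$ and $\deg\widehat R\le\deg\widehat M$. Since
$w(N)=1$, widths add.

\smallskip
{\it Step 5: the top matrix of $M$ is not invertible.}
Let $m=\deg\widehat M$. The diagonal entries of $\widehat M$ are odd and the
other two are even. So exactly one entry has degree $m$, and the entry opposite
to it has degree at most $m-2$. Apply (P2) with $\ell=1$ if the entry of degree
$m$ lies in the first column, and with $\ell=x$ otherwise. The vector
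$(sp(s^2),q(s^2))^T$ equals $\widehat M(1,1/s)^T$ or $\widehat M(1,s)^T$
respectively. It follows that the other entry of the same column has degree
exactly $m-1$.

Hence, for a suitable $\gamma>0$, subtracting $\gamma s$ times one row of
$\widehat M$ from the other lowers the degree without lowering the order. This
operation writes $M=NR$ with $N=\mat{1}{\gamma}{0}{1}$ or $N=L_{\gamma x}$. Again
$w(N)=1$, so widths add.

\smallskip
Suppose finally that no step applies. Then $\det\widehat M=s^2\det M(s^2)$ is a
monomial, of degree $2\deg\widehat M$ and of order $2\ord\widehat M$. So
$\widehat M$ is $s^m$ times an invertible constant matrix. Invertibility gives
$m\ge1$, and $m\le1$ because Step 3 does not apply. Thus $M$ is a constant
diagonal matrix with positive diagonal entries.
\end{proof}

It remains to account for common factors of the entries. They can be absorbed
when the determinant allows it.

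\begin{lemma}\label{split}
Let $N$ be a quadratic section with determinant $(x+r)^2$. Then $(x+r)N$ is a
product of two quadratic sections with the same determinant as $N$.
\end{lemma}

\begin{proof}
In \eqref{section} we have $\alpha=r\theta^2$ and $\delta=r/\theta^2$ for some
$\theta>0$, and $\beta\gamma=r(\theta-1/\theta)^2$. Put
$\beta_1=\beta/(1+\theta)$ and $\gamma_1=\gamma/(1+\theta)$, so that
$\beta_1\gamma_1=r(1-1/\theta)^2$. Then
$$(x+r)N=\mat{x+r\theta}{\theta\gamma_1}{\beta_1x}{x+r/\theta}
\mat{x+r\theta}{\gamma_1}{\theta\beta_1x}{x+r/\theta},$$
and both factors have determinant $(x+r)^2$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{main}
Let $M\ne0$ be a real polynomial matrix, and let $e(x)$ be the monic greatest
common divisor of its entries. Then $x^kM$ is a product of nice matrices for some
$k\ge0$ if and only if the following conditions hold.
\begin{enumerate}
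\item[(a)] $\det M(x)\ge0$ for $x\le0$.
\item[(b)] $(b+xc,\ a+d)\in\cp$.
\item[(c)] $\det(M/e)$ vanishes at every negative zero of $e$.
\end{enumerate}
Suppose that these conditions hold and that $c\not\equiv0$. If $M$ is singular, or
if $\det M$ has no negative zero, then $M$ itself is a product of nice matrices.
If $\det M$ has $2m$ negative zeros, counted with multiplicity, then one can take
$k=m$.
\end{theorem}

\begin{proof}
{\it Necessity.}
The three conditions are not affected by a factor $x^k$. So let
$M=N_1\cdots N_n$ with each $N_j$ nice. Then $M$ is a preserver, which gives (a)
and (b). Condition (c) is trivial for singular $M$. Let $M$ be nonsingular, and
let $\zeta<0$ be a zero of $e$. Each $\det N_j$ has degree at most two and is
nonnegative near $\zeta$, so it vanishes at $\zeta$ to order $0$ or $2$. Let
$t\ge1$ of these determinants vanish there. Then $\det M$ vanishes to order $2t$,
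and it suffices to find a row of $M$ that vanishes to order at most $t-1$.

Let $N_j$ be the first factor with $\det N_j(\zeta)=0$. Since $N_j(\zeta)\ne0$,
some row of $N_1\cdots N_j$ does not vanish at $\zeta$. We follow this row, which
lies in $\cp$, through the remaining factors. A factor that is invertible at
$\zeta$ does not change its order of vanishing. Consider any other factor, and
let $(\gamma,\ell)^T$ be its second column. Its determinant is a positive
multiple of $(x-\zeta)^2$, which forces $\ell'>0$. Let $(f,g)\in\cp$ with
$(f(\zeta),g(\zeta))\ne(0,0)$. If $g(\zeta)=0$, then $\gamma f+\ell g$ does not
vanish at $\zeta$. Otherwise $\gamma f/g+\ell$ has a positive derivative at
$\zeta$ by (P3). In view of (P1), such a factor therefore raises the order of
vanishing by at most one. This proves (c).

\smallskip
{\it Sufficiency for nonsingular $M$.}
Since $E_M=e(s^2)E_{M/e}$, we have $e\in\pf$, and $M/e$ is a preserver.
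Decompose $M/e$ by Proposition~\ref{algorithm}. If $-r$ is a negative zero of $e$,
then by (c) one of the factors is a quadratic section with determinant $(x+r)^2$.
By Lemma~\ref{split} it can absorb any power of $x+r$. Each factor $x$ of $e$ is
supplied by $K^2$.

Thus $M$ is a product of nice matrices, matrices $L_\ell$, a positive diagonal
matrix, and at most $m$ matrices $S_{r,\beta}$. By \eqref{KK}, $x^mM$ is such a
product with no factor $S_{r,\beta}$. Multiplying a nice matrix on either side by
$L_\ell$, or by a positive constant diagonal matrix, gives a nice matrix. So we
are done if at least one factor is nice. This is so when $c\not\equiv0$, because
the other factors are lower triangular. When $c\equiv0$ we multiply once more by
$xI=K^2$.

\smallskip
{\it Sufficiency for singular $M$.}
One of the preservers $M$, $KM$, $MK$, $KMK$ has a nonzero upper right entry. As
$K^2=xI$, we may assume that $c\not\equiv0$. Write $M=e\,(p,q)^T(u,v)$, where
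$p,q$ are coprime and $u,v$ are coprime. Then $pv\not\equiv0$ and
$$E_M=e(s^2)\bigl(q(s^2)+sp(s^2)\bigr)\bigl(u(s^2)+sv(s^2)\bigr).$$
So $e\in\pf$, and after a common change of sign $(q,p),(u,v)\in\cp$.

We apply the classical algorithm of Routh to $(u,v)$. If $v$ is not constant,
then
$$\frac uv=\lambda x+\mu+\sum_i\frac{\kappa_ix}{x+r_i}$$
with $\lambda,\mu\ge0$ and $\kappa_i,r_i>0$. So $u_1=u-\lambda xv$ has the same
degree as $v$, and $(u_1,v)\in\cp$. In turn, $v/u_1$ is a constant $\gamma>0$
plus a sum of simple fractions with positive residues. So $v_1=v-\gamma u_1$ is
nonzero and of smaller degree, $(u_1,v_1)$ is a coprime pair in $\cp$, and
$$(u,v)=(u_1,v_1)\mat{1+\lambda\gamma x}{\gamma}{\lambda x}{1}.$$
The last matrix is nice. By induction $(u,v)=(\ell_1,\gamma_1)Y$. Using $\flat$,
we likewise get $(p,q)^T=X(\gamma_2,\ell_2)^T$. Here $X$ and $Y$ are possibly
empty products of nice matrices, $\gamma_1,\gamma_2>0$, and
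$\ell_1,\ell_2\in\pf$ have degree at most one.

Write each linear factor $x+r$ of $e$ as $(x+r,1)(1,0)^T$, and insert it between
$(\gamma_2,\ell_2)^T$ and $(\ell_1,\gamma_1)$. Grouping each column with the row
that follows it expresses $e\,(\gamma_2,\ell_2)^T(\ell_1,\gamma_1)$ as a product
of nice matrices of rank one. This completes the proof.
\end{proof}

Applying Theorem~\ref{main} to $M/e$, we see that the method of Liu and Wang
reaches every preserver.

\begin{corollary}\label{complete}
The matrix $M$ is a preserver if and only if $x^kM=e\,N_1\cdots N_n$ for some
$k\ge0$, some $e\in\pf$ and some nice matrices $N_1,\dots,N_n$.
\end{corollary}

The factor $e$ cannot be omitted. For example, $(x+1)\mat{1}{1}{0}{1}$ is a
preserver that violates (c).

\section{Applications and related topics}

We first complete the solution of Problem~\ref{p-nice}, and then give some
consequences of Theorem~\ref{criterion}.

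\subsection{The exact power of $x$}

Theorem~\ref{main} does not say whether $k=0$ is possible when $c\equiv0$, or when
$M$ is nonsingular and $\det M$ has negative zeros. In these cases we have a
decision procedure rather than a closed criterion.

\begin{proposition}\label{exact}
Given $M$ with real algebraic coefficients, one can decide whether $M$ is a
product of nice matrices, and find the factors if it is.
\end{proposition}

\begin{proof}
The zero matrix is the square of the nice matrix $\mat{0}{1}{0}{0}$. Let
$M\ne0$ be singular. If $c\not\equiv0$, use Theorem~\ref{main}. If $c\equiv0$,
then up to $\flat$ the second column of $M$ is zero. Suppose that $M=YN$, where
$N$ is nice and $Y$ is a product of nice matrices. As all coefficients are
nonnegative, the first column of $Y$ and the lower right entry of $N$ are zero.
The sign condition on $\det N$ then forces its lower left entry to be $\beta x$
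with $\beta>0$, and so $M=\beta YK$. Hence $M$ is a product of nice matrices if
and only if $MK^{-1}$ is. After at most two such reductions we have
$c\not\equiv0$.

Now let $M$ be nonsingular with entries of degree at most $D$, and consider a
shortest decomposition. At most $2D$ factors have a nonconstant determinant. The
others form at most $2D+1$ runs, and their diagonal entries have positive
constant terms. No two constant factors are adjacent, since their product would
be nice. A nonconstant factor in a run has a nonconstant lower left entry.
Passing alternately through lower left and upper right entries, we see that a run
with $2j$ nonconstant factors has a product with an entry of degree at least $j$.
Multiplication by a nonsingular matrix with nonnegative coefficients does not
lower the largest degree. So a run has at most $2D+1$ nonconstant factors, and
its length is at most $4D+3$.

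Thus there are at most $(2D+1)(4D+4)$ factors in all. The existence of a
decomposition of bounded length is a first-order statement over $\mathbb{R}$. By
Tarski's theorem it can be decided, and a solution can be computed (see
\cite{BPR06}).
\end{proof}

\subsection{Genus polynomials of graphs}

Theorem~\ref{criterion} removes the need to guess a decomposition. For the
$K_4$-linear graphs, Stahl's matrix is
$$M_6=4\mat{2+17x}{1+4x}{8x+12x^2}{4x}.$$
For $M_6/4$ the determinant is $24x^2(1-2x)$, and $2+21x\sep9x+16x^2$. So $M_6$
is a preserver. On the other hand, Stahl observed that
$\mat{3x}{3}{2x}{3x+1000}$ does not preserve interlacing. Its determinant is
indeed negative at $x=-1$.

The matrix listed in \cite{LW07} for the $W_4$-linear graphs is
$$M_7=4\mat{2+65x+54x^2}{1+22x}{16x+104x^2}{8x+16x^2}.$$
For $M_7/4$ the determinant is $48x^2(2-17x+18x^2)$, which is positive for $x<0$,
and $2+73x+70x^2\sep17x+126x^2$. By Theorem~\ref{main}, $M_7$ is a product of
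nice matrices. Explicitly,
$$M_7=4\mat{0}{1}{x}{0}\mat{8+16x}{72}{1+22x}{21+54x}\mat{2}{1}{x}{0}.$$
Hence all entries of all powers of $M_7$ have only real zeros. The nonreal zeros
of $M_7v_7$ found in \cite{LW07} are therefore due to the listed initial vector
$v_7=(2+58x+36x^2,\,16+80x)^T$, whose entries do not interlace in the required
order. Chen~\cite{Che08} showed that Stahl's data for this family were erroneous.
Genus polynomials with nonreal zeros were later found by Chen and
Liu~\cite{CL10}.

\subsection{Matrices of arbitrary size}

Let $\mathcal{F}_n$ be the set of column vectors $(f_1,\dots,f_n)^T$ with
$f_i\in\pf$ and $f_i\sep f_j$ for $i<j$. Br\"and\'en~\cite[Section 7.8]{Bra15}
proved that an $m\times n$ polynomial matrix $(G_{ij})$ maps $\mathcal{F}_n$ into
$\mathcal{F}_m$ if and only if its entries have nonnegative coefficients and
$$(\lambda x+\mu)G_{kj}+G_{lj}\sep(\lambda x+\mu)G_{ki}+G_{li}$$
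for all $\lambda,\mu>0$, $i<j$ and $k<l$. In particular, for $m,n\ge2$ the matrix
has this property if and only if each of its $2\times2$ submatrices maps
$\mathcal{F}_2$ into itself. Theorem~\ref{criterion}, applied to $M^\flat$ for
each such submatrix $M$, turns this into a finite test.

\begin{corollary}
Let $m,n\ge2$. An $m\times n$ real polynomial matrix maps $\mathcal{F}_n$ into
$\mathcal{F}_m$ if and only if every $2\times2$ submatrix satisfies conditions
(a) and (b) of Theorem~\ref{criterion}.
\end{corollary}

\subsection{Arbitrary real zeros}

Let $\mathcal{Q}$ be the set of pairs $(f,g)$ of real polynomials such that
$f+ig$ is identically zero or has no zero in the open upper half-plane. By the
Hermite--Biehler theorem, these are the pairs with real, weakly interlacing zeros
and $f'g-fg'\ge0$ on $\mathbb{R}$.

\begin{proposition}
We have $\mathcal{Q}M\subseteq\mathcal{Q}$ if and only if $\det M\ge0$ on
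$\mathbb{R}$ and $(a+d,\ c-b)\in\mathcal{Q}$.
\end{proposition}

\begin{proof}
Put $E=a+d+i(c-b)$ and $C=a-d+i(c+b)$. If $(F,G)=(f,g)M$, then
$$2(F+iG)=(f+ig)E+(f-ig)C,$$
and $|E|^2-|C|^2=4\det M$ on $\mathbb{R}$. Now argue as in the proof of
Theorem~\ref{criterion}, in the upper half-plane. For necessity, use the pairs
given by $f+ig=(x+i)^n$ and $(f,g)=(x-\zeta,\varepsilon)$.
\end{proof}

\subsection{What remains open}

Stahl also asked when all entries of all powers of a polynomial matrix have only
real zeros \cite[Question 6.11]{Sta97}. Our results give only a sufficient
condition for this. They do not treat his $3\times3$ matrix for the triangular
prisms, whose genus polynomials were recently shown by Ma~\cite{Ma26} to have only
real zeros. Nor do they bear on the conjecture that every genus distribution is
unimodal, which remains open after Mohar's disproof of log-concavity (see
\cite{CY26}). Corollary~\ref{complete} suggests the following.

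\begin{problem}
Let $n\ge3$. Is every $n\times n$ polynomial matrix that maps $\mathcal{F}_n$
into itself, up to scalar polynomial factors, a product of such matrices whose
degrees are bounded in terms of $n$ alone?
\end{problem}

\end{document}
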